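\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title[Heat kernel of many-particle Hardy operators]{Heat kernel estimates of many-particle fractional Schr\"odinger operators with Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp two-sided bounds for the heat kernel of $N$ fractional or relativistic particles interacting through Hardy potentials. The bounds cover pseudo-relativistic atoms and molecules with any number of electrons and all nuclear charges up to and including the critical one. They yield a relativistic counterpart of Kato's cusp theorem, valid at collisions of any number of particles.
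\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$, $0<\alpha<2\wedge d$ and $m\ge0$, and put $L=m^\alpha-(m^2-\Delta)^{\alpha/2}$ on $\R^d$. We study $N\ge1$ particles $\x=(x_1,\dots,x_N)\in\R^{Nd}$ in the field of $M\ge0$ distinct fixed centres $x_{N+1},\dots,x_{N+M}\in\R^d$. They are described by the operator
\begin{equation}\label{eq:op}
\sum_{j=1}^N L_{x_j}+q(\x),\qquad q(\x)=\sum_{i=1}^N\sum_{j=i+1}^{N+M}\frac{\kappa_{ij}}{|x_i-x_j|^{\alpha}},
\end{equation}
with real couplings $\kappa_{ij}=\kappa_{ji}$. A positive coupling is attractive. The function
\[
\kappa(\delta)=\frac{2^\alpha\Gamma(\frac{\delta+\alpha}2)\Gamma(\frac{d-\delta}2)}{\Gamma(\frac\delta2)\Gamma(\frac{d-\delta-\alpha}2)}
\]
increases from $-\infty$ to the Hardy constant $\kappa^*$ on $(-\alpha,\frac{d-\alpha}2]$, and we denote its inverse by $\delta(\kappa)$. We assume that the total attraction acting on each particle is at most critical:
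\begin{equation}\label{eq:ass}
\sum_{j\le N,\ j\ne i}\kappa_{ij}^++\max_{k>N}\kappa_{ik}^+\le\kappa^*,\qquad i=1,\dots,N.
\end{equation}
Repulsion is not restricted. The main example is the Chandrasekhar Hamiltonian of a molecule, where $d=3$, $\alpha=1$, $\kappa_{ij}=-e^2$ and $\kappa_{ik}=Z_ke^2$ for $i,j\le N<k$. Then \eqref{eq:ass} says that $Z_ke^2\le2/\pi$, and this range is optimal by Proposition \ref{prop:blow}.

Let $\Omega$ be the set of $\x$ for which $x_1,\dots,x_{N+M}$ are distinct. Let $H$ be the Friedrichs extension of minus \eqref{eq:op} from $C_c^\infty(\Omega)$. The heat kernel of \eqref{eq:op} is the kernel $\tp(t,\x,\y)$ of $e^{-tH}$. A \emph{cluster} is a set $I\subset\{1,\dots,N+M\}$ with at least two elements, at most one of which is a centre. Its diameter is $D_I(\x)=\max_{i,j\in I}|x_i-x_j|$. We also put
\[
\nu(z)=|z|^{-d-\alpha}(1+m|z|)^{\frac{d+\alpha-1}2}e^{-m|z|},\qquad
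\Phi_t(\z)=\prod_{j=1}^N\big(t^{-d/\alpha}\wedge t\nu(z_j)\big).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass}. The heat kernel $\tp$ exists and is jointly continuous on $(0,\infty)\times\Omega\times\Omega$. Every cluster $I$ has an exponent $\beta_I\in\R$ such that, with
\[
h_t(\x)=\prod_{I}\Big(1\wedge\frac{D_I(\x)}{t^{1/\alpha}}\Big)^{\beta_I},
\]
we have for every $T<\infty$
\begin{equation}\label{eq:main}
\tp(t,\x,\y)\approx h_t(\x)\,h_t(\y)\,\Phi_t(\x-\y),\qquad \x,\y\in\Omega,\quad 0<t\le T.
\end{equation}
If $m=0$ and $M\le1$, then \eqref{eq:main} holds for all $t>0$ with one constant. The exponent $\beta_I$ depends only on $d$, $\alpha$, the couplings inside $I$, and on which member of $I$, if any, is fixed. For pairs,
\begin{equation}\label{eq:pairs}
\beta_{\{i,k\}}=-\delta(\kappa_{ik}),\qquad \beta_{\{i,j\}}=-\delta(\kappa_{ij}/2),\qquad i,j\le N<k.
\end{equation}
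\end{theorem}

The remaining exponents are determined by \eqref{eq:gamma} below. We do not have a closed formula for them. They cannot be omitted: Proposition \ref{prop:higher} shows that a product over pairs gives the wrong answer in general.

\begin{theorem}\label{thm:eigen}
Assume \eqref{eq:ass}, and let $w=\int\tp(1,\cdot,\y)\,d\y$. Then $w\approx h_1$, and there are $\eta>0$ and $C$ with the following property. If $\psi\in L^2(\R^{Nd})$ and $H\psi=E\psi$, then $\psi=wg$, where $g$ is continuous on the whole of $\R^{Nd}$ and
\[
|g(\x)|\le Ce^{E}\|\psi\|_2,\qquad |g(\x)-g(\x')|\le Ce^{E}\|\psi\|_2\,|\x-\x'|^\eta .
\]
If $\psi\ge0$ and $\psi\ne0$, then $g>0$ everywhere, so that $\psi\approx h_1$ on every bounded subset of $\Omega$.
\end{theorem}

The theorem applies in particular to each spin component of a fermionic eigenfunction. As an illustration, a nonnegative eigenfunction of the two-electron atom with nucleus at $0$ satisfies, on bounded sets,
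\[
\psi(x_1,x_2)\approx|x_1|^{-\delta}\,|x_2|^{-\delta}\,|x_1-x_2|^{\gamma}\,(|x_1|+|x_2|)^{\beta}.
\]
Here $(1-\delta)\tan\frac{\pi\delta}2=Ze^2$, $(1+\gamma)\tan\frac{\pi\gamma}2=e^2/2$, and $\beta$ is the exponent of the three-body cluster.

Throughout, $f\approx g$ means that $f/g$ lies between two positive constants. The constants $c$ and $C$ may change from line to line, and $\wedge$ stands for the minimum.

\subsection{Historical background}
For one particle and one centre at $0$, with $m=0$ and coupling $\kappa\le\kappa^*$,
\begin{equation}\label{eq:one}
\tp(t,x,y)\approx\Big(1\wedge\frac{|x|}{t^{1/\alpha}}\Big)^{-\delta(\kappa)}\Big(1\wedge\frac{|y|}{t^{1/\alpha}}\Big)^{-\delta(\kappa)}\Big(t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}\Big).
\end{equation}
This is due to Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} for $\kappa>0$, and to Jakubowski and Wang \cite{JW} and Cho, Kim, Song and Vondra\v cek \cite{CKSV} for $\kappa<0$. Jakubowski and Maciocha \cite{JM}, whose paper was our starting point, proved the analogue on the half-line. Jakubowski, Kaleta and Szczypkowski treated $m>0$ and the corresponding eigenfunctions \cite{JKS1,JKS2}. Bogdan and Merz \cite{BM} treated angular momentum channels. All these results concern a single particle.

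Much of the interest in them comes from the relativistic many-electron problem \cite{He,LY}; see \cite{FM} for a recent application to atoms without electron repulsion. With the repulsion included, Fournais and S{\o}rensen \cite{FS} proved that the one-electron density is smooth away from the nuclei, although the eigenfunctions are in general unbounded. To our knowledge, neither sharp heat kernel bounds nor the order of the eigenfunctions at collisions were known for two or more interacting particles. In the non-relativistic theory the Coulomb potential is subcritical. There Kato \cite{Ka} showed that eigenfunctions are locally Lipschitz and have cusps, and \cite{FHHS} describes the cusps by a factor common to all eigenfunctions. Theorem \ref{thm:eigen} provides such a factor in the critical case.

For particles that interact through a critical drift rather than a potential, heat kernel bounds are given in \cite{Ki,BK,BKM}.

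\subsection{Comments}
The proofs in \cite{BGJP,JM} are built on an explicit invariant function. No such function is known for \eqref{eq:op}. Moreover, the particles jump one at a time, so the jump measure on $\R^{Nd}$ is singular, and for such processes the Harnack inequality may fail \cite{BC}.

We therefore do not work in $\R^{Nd}$. In the Feynman--Kac formula we freeze the paths of all particles but one. The remaining particle sees Hardy singularities which move along irregular trajectories. We prove that its kernel factorizes with constants \emph{independent of these trajectories}. The factorization says that the bridge of this particle may be replaced by two free paths issued from its endpoints. The other particles then still see a potential of the same kind, so the step can be repeated $N$ times. Similar replacements decouple distant clusters, and scaling produces the exponents.

Several ingredients have precedents. Factorization through the total mass is modelled on \cite{BGR,CKSV}. Lemmas \ref{lem:local} and \ref{lem:lower} are variants of the estimates with time-integrated tails of Kassmann and Weidner \cite{KW}, and the second uses Nash's logarithmic functional \cite{Na}. The critical coupling is reached through an inequality of Solovej, S{\o}rensen and Spitzer \cite{SSS} and Frank \cite{Fr}. The exponents come from approximate multiplicativity, as Brownian intersection exponents do \cite{La}. We use \eqref{eq:one} only to identify the exponents of pairs.

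Section 2 collects facts on the free process and constructs $\tp$. Section 3 treats one particle in a time-dependent potential. In Section 4 we prove both theorems and discuss what happens when \eqref{eq:ass} fails.

\section{Preliminaries}

\subsection{The free process}
We refer to \cite[Section 2.2 and Appendix]{JKS1} for the following facts. The L\'evy process generated by $L$ is $X_t=B_{S_t}$, where $B$ is the Brownian motion with generator $\Delta$ and $S$ is an independent subordinator. For $m=0$ the subordinator is $\alpha/2$-stable. For $m>0$ its law on $[0,t]$ has density $e^{m^\alpha t-m^2S_t}$ with respect to the stable law. The density $p_t$ of $X_t-X_0$ is positive, continuous and symmetric, and
\begin{equation}\label{eq:p}
p_t(z)\le Ce^{m^\alpha t}\big(t^{-d/\alpha}\wedge t|z|^{-d-\alpha}\big).
\end{equation}
For $m=0$ this bound is two-sided. We let $\B^t_{x,y}$ be the bridge measure from $x$ to $y$ in time $t$, with total mass $p_t(x-y)$.

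The L\'evy density $\nu_L$ satisfies $\nu_L\approx\nu$, uniformly in $m$. In double integrals a prime marks evaluation at $z'$. The form of $-L$ is
\[
\cE(f,g)=\frac12\iint(f-f')(g-g')\,\nu_L(z-z')\,dz\,dz',\qquad f,g\in H^{\alpha/2}(\R^d).
\]
For a bounded Lipschitz function $\chi$, expanding the square gives
\begin{equation}\label{eq:ims}
\cE(\chi f,\chi f)=\cE(f,\chi^2f)+\frac12\iint(\chi-\chi')^2ff'\,\nu_L(z-z')\,dz\,dz'.
\end{equation}
We write $Q_a(f)=\|(-\Delta)^{a/4}f\|_2^2$. Then $\cE(f,f)\ge Q_\alpha(f)-m^\alpha\|f\|_2^2$.

We fix $m_0$, and our constants will be uniform in $m\in[0,m_0]$. Put
\[
\phi(z)=(1+|z|)^{-d-\alpha}(1+m|z|)^{\frac{d+\alpha-1}2}e^{-m|z|}.
\]
Clearly $\phi\approx1\wedge\nu$, $\int\phi\approx1$, and $\phi(z+z')\approx\phi(z)$ for $|z'|\le2$. The next property is of the type studied in \cite{KS}. We prove it because we need uniformity in $m$.

\begin{lemma}\label{lem:conv}
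We have $\phi*\phi\le C\phi$.
\end{lemma}

\begin{proof}
Write $\phi(z)=b(|z|)e^{-m|z|}$. Then $b(r')\le Cb(r)$ for $r'\ge r/2$. Let $y=|y|\sigma$ with $|\sigma|=1$. If $|z|\le|y-z|$, then $|y-z|\ge|y|/2$ and $|y-z|\ge|y|-z\cdot\sigma$. Hence $\phi(y-z)\le C\phi(y)e^{mz\cdot\sigma}$. The mean of $e^{-m(|z|-z\cdot\sigma)}$ over the sphere $|z|=r$ is at most $C(1+mr)^{-(d-1)/2}$. By the symmetry $z\leftrightarrow y-z$,
\[
\phi*\phi(y)\le C\phi(y)\int_0^\infty(1+r)^{-1-\alpha}(1+mr)^{\alpha/2}\,dr\le C\phi(y).\qedhere
\]
\end{proof}

\subsection{Schr\"odinger perturbations by Hardy potentials}\label{sec:pert}
For $K\ge1$, let $\cK(K)$ be the class of bounded Borel functions $V\colon[0,2]\times\R^d\to\R$ such that, for all $s\in[0,2]$, $y\in\R^d$ and $f\in H^{\alpha/2}$,
\begin{gather}
\int_{B(y,1)}V^-(s,z)\,dz\le K,\label{eq:A}\\
\int V^+(s,z)f(z)^2\,dz\le Q_\alpha(f)-K^{-1}Q_{\alpha/2}(f)+K\|f\|_2^2.\label{eq:B}
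\end{gather}
No regularity in $s$ is required. By \cite[Theorem 1.2]{Fr}, there is $c>0$ such that
\begin{equation}\label{eq:frank}
\kappa^*\int|z|^{-\alpha}f(z)^2\,dz\le Q_\alpha(f)-cQ_{\alpha/2}(f)+\|f\|_2^2,\qquad f\in H^{\alpha/2}.
\end{equation}

\begin{lemma}\label{lem:class}
Assume \eqref{eq:ass}, and let the mutual distances of the centres be at least $r_0>0$. There is $K$, depending only on $d,\alpha,r_0$ and the couplings, such that $\cK(K)$ contains every bounded function of the form
\[
V(s,z)=\sum_{j\ne i}\theta_j(s,z)\,\kappa_{ij}\,|z-\omega_j(s)|^{-\alpha}.
\]
Here $i\le N$, the $\theta_j$ are Borel functions with values in $[0,1]$, the $\omega_j$ are arbitrary Borel paths for $j\le N$, and $\omega_k\equiv x_k$ for $k>N$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:A} holds because $\alpha<d$. Let $U(z)=\kappa^*\sum_{k>N}|z-x_k|^{-\alpha}$. By \eqref{eq:ass}, $V^+(s,\cdot)$ is dominated by a convex combination of $U$ and translates of $\kappa^*|z|^{-\alpha}$. In view of \eqref{eq:frank}, it remains to check \eqref{eq:B} for $U$.

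Take Lipschitz functions $\chi_0$ and $\chi_k$, $k>N$, whose squares sum to $1$, with $\chi_k=1$ on $B(x_k,r_0/4)$ and Lipschitz constants at most $C/r_0$. Then $U\le C+\kappa^*\sum_{k>N}\chi_k^2|z-x_k|^{-\alpha}$. Apply \eqref{eq:frank} to each of the functions $\chi_kf$, dropping the left-hand side for $k=0$. By \eqref{eq:ims} for $Q_a$ and Schur's test,
\[
\Big|\sum_kQ_a(\chi_kf)-Q_a(f)\Big|\le C\|f\|_2^2,\qquad a\in\{\alpha,\alpha/2\}.
\]
Summing over $k$ gives the claim.
\end{proof}

Let $\mathbf X=(X^1,\dots,X^N)$ consist of independent copies of $X$. For $\x,\y\in\Omega$ and arbitrary couplings we define
\begin{equation}\label{eq:FK}
\tp(t,\x,\y)=\int e^{\int_0^tq(\omega(s))\,ds}\prod_{j=1}^N\B^t_{x_j,y_j}(d\omega_j),\qquad
w_t(\x)=\E_\x\,e^{\int_0^tq(\mathbf X_s)\,ds}.
\end{equation}
By \eqref{eq:p} and $\alpha<d$, each term of $q$ has a time integral with finite $\E_\x$-expectation. The first half of a bridge, and its reversed second half, are absolutely continuous with respect to the free process. So the time integrals in \eqref{eq:FK} converge almost surely, and $\tp$ and $w_t$ take values in $(0,\infty]$. The kernel $\tp$ is symmetric and satisfies the Chapman--Kolmogorov equation. We write $\tP_t$ for the corresponding operator, so that $w_t=\tP_t1$.

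We shall use the following \emph{truncation}. Replace $|x_i-x_j|^{-\alpha}$ by its minimum with $n$ in the attractive terms of $q$, and by its minimum with $l$ in the repulsive ones. Let $l\to\infty$ and then $n\to\infty$. By dominated and monotone convergence, the truncated versions of $\tp$ and $w_t$ converge to \eqref{eq:FK}.

Assume \eqref{eq:ass}. The truncated operators have the form domain $H^{\alpha/2}(\R^{Nd})$. By Lemma \ref{lem:class}, applied in each variable, they are bounded below uniformly in $n$ and $l$. The limit form is bounded on $H^{\alpha/2}(\R^{Nd})$ by Hardy's inequality. Also, $C_c^\infty(\Omega)$ is dense in this space, because $\Omega^c$ is a finite union of affine subspaces of codimension $d>\alpha$. Hence the limit form is closable, and its closure is the form of $H$. The monotone convergence theorems for forms \cite{Si} now show that $\tP_t=e^{-tH}$ on $L^2$.

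Finally, we record the \emph{scaling}. Dividing times by $t$ and lengths by $t^{1/\alpha}$ preserves the couplings, replaces $m$ by $t^{1/\alpha}m$, and divides the distances of the centres by $t^{1/\alpha}$. For $t\le T$ the rescaled systems thus admit common values of $m_0$, $r_0$ and $K$. If $m=0$ and $M\le1$, this is true for all $t>0$.

\section{One particle in a moving field}

Let $V\in\cK(K)$ and $x\in\R^d$. For $0<t\le2$ put
\[
u_t(z)=\int e^{\int_0^tV(s,\omega(s))\,ds}\,\B^t_{x,z}(d\omega),\qquad
Z_t[V](x)=\int u_t=\E_x\,e^{\int_0^tV(s,X_s)\,ds}.
\]
In this section $c$, $C$ and the comparison constants depend only on $d,\alpha,m_0,K$ and on the parameters $\Lambda,\rho$ below. They do not depend on $\|V\|_\infty$, which enters only in qualitative statements.

We have $0<u_t\le e^{t\|V\|_\infty}p_t(x-\cdot)$. By Duhamel's formula and maximal $L^2$-regularity for the self-adjoint operator $L$, the function $u$ belongs to
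\begin{equation}\label{eq:reg}
H^1_{\rm loc}\big((0,2];L^2\big)\cap L^2_{\rm loc}\big((0,2];H^\alpha\big)\cap L^\infty\big((0,2);L^1\big)
\end{equation}
and solves $\partial_su=Lu+Vu$ almost everywhere.

\begin{lemma}\label{lem:local}
Let $y\in\R^d$ and $\Lambda\ge1$. Let $\zeta\colon[0,2]\times\R^d\to[0,1]$ be $\Lambda$-Lipschitz and vanish for $|z-y|\ge2$. Suppose that $g\ge0$ belongs to \eqref{eq:reg}, solves $\partial_sg=Lg+Vg$ almost everywhere on $\{\zeta>0\}$, and satisfies $\|\zeta_sg_s\|_2\to0$ as $s\to0$. Then
\[
\|g_t\mathbf 1_{\{\zeta_t=1\}}\|_2\le C\int_0^t(\phi*g_s)(y)\,ds,\qquad 0<t\le2.
\]
\end{lemma}

\begin{proof}
Let $r=2d/(d-\alpha/2)>2$, and define $\vartheta\in(0,1)$ by $(2-2\vartheta)/r+3\vartheta/2=1$. Fix $n\ge d+\alpha$ with $n\vartheta\ge2$. Put $\chi=\zeta^n$, $v=\chi g$ and $F(s)=(\phi*g_s)(y)$. We test the equation with $\chi^2g$ and use \eqref{eq:ims}, \eqref{eq:B} and the Sobolev inequality $Q_{\alpha/2}(v)\ge c\|v\|_r^2$. For almost every $s$ this gives
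\[
\frac12\frac d{ds}\|v\|_2^2\le-c\|v\|_r^2+C\|v\|_2^2+C\int\zeta^{2n-2}g^2+R,
\]
where
\[
R=\iint_{\zeta\ge\zeta'}(\chi-\chi')^2gg'\,\nu_L(z-z')\,dz\,dz'.
\]
Only points with $\zeta(z)>0$ contribute to $R$, and these satisfy $|z-y|<2$.

If $|z-z'|\le\zeta(z)/(2\Lambda)$, then $\zeta'\ge\zeta/2$, and so $(\chi-\chi')^2\le C(\zeta\zeta')^{n-1}|z-z'|^2$. By Schur's test, this part of $R$ is at most $C\int\zeta^{2n-2}g^2$. If $|z-z'|>\zeta(z)/(2\Lambda)$, then $(\chi-\chi')^2\le\zeta^{2n}$ and $\nu_L(z-z')\le C\zeta^{-d-\alpha}\phi(z'-y)$. This part is at most
\[
CF\int\zeta^{2n-d-\alpha}g\le CF\|v\|_2.
\]

Since $n\vartheta\ge2$, we have $\zeta^{2n-2}g^2\le v^{2-2\vartheta}v^\vartheta(g\mathbf 1_{B(y,2)})^\vartheta$. The inequalities of H\"older and Young give, for each $\varepsilon>0$,
\[
\int\zeta^{2n-2}g^2\le\|v\|_r^{2-2\vartheta}\big(\|v\|_2\,\|g\|_{L^1(B(y,2))}\big)^\vartheta\le\varepsilon\|v\|_r^2+C_\varepsilon F\|v\|_2 .
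\]
Taking $\varepsilon$ small, we obtain $\frac d{ds}\|v\|_2^2\le C\|v\|_2^2+CF\|v\|_2$. We conclude by Gronwall's lemma, applied to $(\|v\|_2^2+\epsilon)^{1/2}$ with $\epsilon\to0$.
\end{proof}

Fix $\rho\in(0,1]$ and define
\[
A(t,y)=\int_0^t(\phi*u_s)(y)\,ds,\qquad J(t)=\int_0^t\int_{B(x,\rho)}u_s(z)\,dz\,ds .
\]

\begin{lemma}\label{lem:upper}
For $y\in\R^d$ and $0<t\le2$ we have $A(t,y)\approx J(t)\phi(x-y)$. If $t\ge\rho$, then also $\|u_t\|_{L^2(B(y,1))}\le CA(t,y)$.
\end{lemma}

\begin{proof}
The bound $A(t,y)\ge cJ(t)\phi(x-y)$ is immediate. Take
\[
\zeta(s,z)=1\wedge(2-|z-y|)^+\wedge\big(2(s+|z-x|)/\rho-1\big)^+ .
\]
For small $s$ the function $\zeta_s$ vanishes on $B(x,\rho/4)$, so $\|\zeta_su_s\|_2\to0$ by \eqref{eq:p}. Lemma \ref{lem:local} gives
\begin{equation}\label{eq:away}
\big\|u_t\mathbf 1_{\{t+|\cdot-x|\ge\rho\}}\big\|_{L^2(B(y,1))}\le CA(t,y),\qquad 0<t\le2.
\end{equation}
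This contains the last assertion. By \eqref{eq:away} we also have
\begin{align*}
(\phi*u_s)(y)&\le C\phi(x-y)\int_{B(x,\rho)}u_s+C\int\phi(y-y')\Big(\int_{B(y',1)\setminus B(x,\rho)}u_s\Big)dy'\\
&\le C\phi(x-y)J'(s)+C\big(\phi*A(s,\cdot)\big)(y).
\end{align*}
Therefore $A(t,\cdot)\le CJ(t)\phi(x-\cdot)+C\int_0^t\phi*A(s,\cdot)\,ds$. We iterate this inequality. The remainder tends to $0$ because $A$ is bounded. Since $J$ increases, Lemma \ref{lem:conv} yields
\[
A(t,y)\le CJ(t)\sum_{k\ge0}\frac{(Ct)^k}{k!}\phi^{*(k+1)}(x-y)\le CJ(t)\phi(x-y).\qedhere
\]
\end{proof}

Fix a nonnegative $\xi\in C_c^\infty(B(0,1))$ with $\int\xi^2=1$, and let $\xi_y=\xi(\cdot-y)$.

\begin{lemma}\label{lem:lower}
For $y\in\R^d$ and $0<t\le2$ we have $\exp\big(\int\xi_y^2\log u_t\big)\ge cA(t,y)$.
\end{lemma}

\begin{proof}
Write $\chi=\xi_y$. For $\epsilon>0$ let $U=u+\epsilon$ and $G(s)=\int\chi^2\log U_s$. Testing the equation with $\chi^2/U$ and using \eqref{eq:A}, we get $\frac{d}{ds}G\ge-\cE(u,\chi^2/U)-C$. We have
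\[
-(U-U')\Big(\frac{\chi^2}U-\frac{\chi'^2}{U'}\Big)=\Big(\chi\sqrt{U'/U}-\chi'\sqrt{U/U'}\Big)^2-(\chi-\chi')^2 .
\]
In the integral of the first square we use $\nu_L\ge c\phi$ and then expand. This gives
\[
-\cE(u,\chi^2/U)\ge c\iint\Big(\chi^2\frac{U'}U-\chi\chi'\Big)\phi(z-z')\,dz\,dz'-\cE(\chi,\chi)
\ge c\,(\phi*u_s)(y)\int\frac{\chi^2}U-C.
\]
By Jensen's inequality, $\int\chi^2/U\ge e^{-G}$. Hence $\frac d{ds}e^{Cs+G(s)}\ge c\,(\phi*u_s)(y)$. We integrate over $(s_0,t)$, and let $s_0\to0$ and $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $V\in\cK(K)$, $\rho\in(0,1]$ and $x,y\in\R^d$.
\begin{enumerate}
\item[(a)] For $\rho\le t\le2$ we have $Z_t[V](x)\approx Z_1[V](x)\approx\int_0^1Z_s[V](x)\,ds$.
\item[(b)] With $V^*(s,z)=V(2-s,z)$, we have $u_2(y)\approx Z_1[V](x)\,Z_1[V^*](y)\,\phi(x-y)$.
\item[(c)] If $W\in\cK(K)$ and $W=V$ on $[0,2]\times B(x,2\rho)$, then $Z_1[W](x)\approx Z_1[V](x)$.
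\item[(d)] $Z_1[V](x)$ is comparable with the same quantity computed for $m=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Lemmas \ref{lem:upper} and \ref{lem:lower}, with the inequalities of Jensen and Cauchy--Schwarz, show that for $\rho\le t\le2$
\begin{equation}\label{eq:chain}
\exp\Big(\int\xi_y^2\log u_t\Big)\approx\int_{B(y,1)}u_t\approx\|u_t\|_{L^2(B(y,1))}\approx J(t)\phi(x-y).
\end{equation}
Integration in $y$ gives $Z_t\approx J(t)$. In particular $J'\le CJ$ on $[\rho,2]$, so $J(t)\approx J(1)$ there. Integrating the first estimate of Lemma \ref{lem:upper} in $y$, we also get $\int_0^1Z_s\,ds\approx J(1)$.

(b) Let $u^*$ be defined like $u$, with $V^*$ and $y$ in place of $V$ and $x$. Put $Z=Z_1[V](x)$ and $Z^*=Z_1[V^*](y)$. By time reversal, $u_2(y)=\int u_1u_1^*$. By \eqref{eq:chain} and Lemma \ref{lem:conv},
\[
u_2(y)\le C\int\|u_1\|_{L^2(B(z,1))}\|u_1^*\|_{L^2(B(z,1))}\,dz\le CZZ^*\phi(x-y).
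\]
By Jensen's inequality and \eqref{eq:chain},
\[
u_2(y)\ge c\int\xi_x^2u_1u_1^*\ge c\exp\Big(\int\xi_x^2\log u_1+\int\xi_x^2\log u_1^*\Big)\ge cZZ^*\phi(x-y).
\]

(c) Since $V\wedge W\in\cK(2K)$, we may assume that $W\le V$. Let $\hat u$ and $\hat J$ correspond to $W$, and put $g=u-\hat u\ge0$. Then $g$ solves $\partial_sg=Lg+Vg$ in $B(x,2\rho)$. The difference of the two Feynman--Kac weights is at most a constant multiple of the time spent outside $B(x,2\rho)$. So $g_t$ is at most a constant multiple of
\[
\int_0^tp_{t-s}*\big(\mathbf 1_{B(x,2\rho)^c}\,p_s(x-\cdot)\big)\,ds,
\]
and $\|g_t\|_2\to0$ as $t\to0$ by \eqref{eq:p}. We apply Lemma \ref{lem:local} with $y=x$ and $\zeta=1\wedge(2-|z-x|/\rho)^+$. Using $g\le u$ and Lemma \ref{lem:upper}, we get
\[
J'(t)-\hat J'(t)=\int_{B(x,\rho)}g_t\le CA(t,x)\le CJ(t).
\]
Gronwall's lemma gives $J(1)\le C\hat J(1)$. As $\hat J\le J$, the claim follows from the proof of (a).

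(d) Let $S$ be the stable subordinator and $e_V=\exp\int_0^1V(s,B_{S_s})\,ds$. We have to compare $Z=\E_xe_V$ with $e^{m^\alpha}\E_x[e^{-m^2S_1}e_V]$, and only the lower bound for the latter needs proof. Let $B'$ be an independent one-dimensional Brownian motion started at $0$. Then $(B_{S_t},B'_{S_t})$ is the isotropic stable process in $\R^{d+1}$.

Regarded as a function on $\R^{d+1}$ independent of the last variable, $V$ belongs to $\cK(2K)$. Indeed, \eqref{eq:A} is clear. For \eqref{eq:B}, we apply it on each slice and note that $b(r)=r^\alpha-K^{-1}r^{\alpha/2}$ satisfies $b(r)\le b(r')+1$ for $0\le r\le r'$.

We may thus use \eqref{eq:chain} in dimension $d+1$ with $m=0$. It gives $\E_x[e_V;\,|B'_{S_1}|>R]\le CR^{-\alpha}Z$ for $R\ge1$. Given $B$ and $S$ with $S_1>R^2$, the event $|B'_{S_1}|>R$ has probability at least $\mathbb P(|B_1'|>1)$. Hence $\E_x[e_V;\,S_1>R^2]\le CR^{-\alpha}Z\le Z/2$ for a large fixed $R$. Therefore $\E_x[e^{-m^2S_1}e_V]\ge e^{-m_0^2R^2}Z/2$.
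\end{proof}

\section{Two-sided estimates and joint continuity of $\tp(t,\x,\y)$}

We assume \eqref{eq:ass} until Subsection \ref{sec:blow}. Constants may now depend on the operator and on $T$. If $m=0$ and $M\le1$, then $T=\infty$ is allowed.

For a cluster $I$, let $w_t^I$ be the function $w_t$ of the \emph{subsystem} $I$. This system consists of the members of $I$ only, with their couplings and with $m=0$. It satisfies \eqref{eq:ass} and has at most one centre. For a singleton $I$ we put $w_t^I=1$.

\begin{lemma}\label{lem:many}
Let $0<t\le T$ and $\x,\y\in\Omega$.
\begin{enumerate}
\item[(a)] $w_s(\x)\approx w_t(\x)$ for $t/2\le s\le t$.
\item[(b)] $\tp(t,\x,\y)\approx w_t(\x)w_t(\y)\Phi_t(\x-\y)$.
\item[(c)] Let $\varepsilon\in(0,1]$. Suppose that $\{1,\dots,N+M\}$ is partitioned into clusters and singletons $I_1,\dots,I_k$, and that $|x_i-x_j|\ge\varepsilon t^{1/\alpha}$ whenever $i$ and $j$ lie in different blocks. Then $w_t(\x)\approx\prod_{a=1}^kw_t^{I_a}(\x)$, with a constant depending also on $\varepsilon$.
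\end{enumerate}
In particular, $0<w_t(\x)<\infty$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$ in (a) and (c), and $t=2$ in (b). It is enough to treat the truncated potentials, with constants independent of the truncation.

The three proofs follow one pattern. Consider the integral of
\begin{equation}\label{eq:funct}
\exp\int\sum_{i<j,\ i\le N}\theta_{ij}\big(s,\omega_i(s),\omega_j(s)\big)\,\kappa_{ij}\,|\omega_i(s)-\omega_j(s)|^{-\alpha}\,ds
\end{equation}
with respect to a product of finite measures on the paths $\omega_1,\dots,\omega_N$. Here $\omega_k\equiv x_k$ for $k>N$, and the factors $\theta_{ij}\in[0,1]$ include the truncation. Fix $j\le N$ and all paths except $\omega_j$. Then \eqref{eq:funct} is a positive constant times $\exp\int V(s,\omega_j(s))\,ds$, and $V\in\cK(K)$ by Lemma \ref{lem:class}. The number $K$ does not depend on the fixed paths. So we may apply Proposition \ref{prop:one} to the integral over $\omega_j$ and then integrate over the other paths. In each case below the outcome is again an integral of the form \eqref{eq:funct}. Doing this for $j=1,\dots,N$ in turn costs a factor $C^N$.

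(a) By Proposition \ref{prop:one}(a), we may switch off after time $s$ all terms that involve particle $j$. After $N$ steps, $w_1$ has become $w_s$.

(b) Let $\mathbb Q_{x,y}$ be the law of the path equal to $X_s$ for $s<1$ and to $X^*_{2-s}$ for $1\le s\le2$, where $X$ and $X^*$ are independent free processes started at $x$ and $y$. Proposition \ref{prop:one}(b) says that we may replace $\B^2_{x_j,y_j}$ by $\phi(x_j-y_j)\mathbb Q_{x_j,y_j}$. After $N$ steps the two halves of the time interval are independent, and we get
\[
\tp(2,\x,\y)\approx w_1(\x)\,w_1(\y)\prod_{j=1}^N\phi(x_j-y_j).
\]
It remains to use (a).

(c) By Proposition \ref{prop:one}(d), we may set the mass of each particle to $0$. By Proposition \ref{prop:one}(c), we may multiply all terms that link particle $j$ to another block by the indicator of $\{|\omega_j(s)-x_j|<\varepsilon/3\}$. After $N$ steps, each term that links two blocks is at most $|\kappa_{ij}|(\varepsilon/3)^{-\alpha}$ in absolute value. Deleting these terms changes the integral by a bounded factor and leaves independent blocks.

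Finally, (c) with singletons gives $w_t(\x)\approx1$ when $t$ is small, depending on $\x$. The last assertion then follows from (a).
\end{proof}

\subsection{Exponents of clusters}

\begin{lemma}\label{lem:power}
For every cluster $I$ there is $\gamma_I\in\R$ such that
\[
w^I_t(\x)\approx(s/t)^{\gamma_I/\alpha}\,w^I_s(\x),\qquad \x\in\Omega,\quad D_I(\x)^\alpha\le s\le t<\infty.
\]
\end{lemma}

\begin{proof}
We work in the subsystem $I$, for which Lemma \ref{lem:many} holds at all times, and we omit the superscript. After a translation, the centre is at $0$; if there is no centre, one of the particles is at $0$. Then $|x_j|\le s^{1/\alpha}$ for all $j\in I$, so $\Phi_s(\x-\z)\approx\Phi_s(\z)$. For $\lambda\ge1$, Lemma \ref{lem:many} and scaling give
\[
w_{\lambda s}(\x)\approx w_{(1+\lambda)s}(\x)=\int\tp(s,\x,\z)\,w_{\lambda s}(\z)\,d\z\approx w_s(\x)\,g(\lambda),
\]
where $g(\lambda)=\int\Phi_1(\z)w_1(\z)w_\lambda(\z)\,d\z$ depends on neither $\x$ nor $s$. It follows that $0<g<\infty$, that $g\approx1$ on $[1,2]$, and that $g(\lambda\lambda')\approx g(\lambda)g(\lambda')$ for $\lambda,\lambda'\ge1$.

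Thus $a_n=\log g(2^n)$ satisfies $|a_{n+k}-a_n-a_k|\le C$. Fekete's lemma, applied to $a_n+C$ and $C-a_n$, gives a real number $a$ with $|a_n-na|\le C$. Hence $g(\lambda)\approx\lambda^{-\gamma_I/\alpha}$ with $\gamma_I=-\alpha a/\log2$.
\end{proof}

We define the numbers $\beta_I$ recursively, summing over clusters $I'$, by
\begin{equation}\label{eq:gamma}
\sum_{I'\subset I}\beta_{I'}=\gamma_I=-\alpha\lim_{t\to\infty}\frac{\log w_t^I(\x)}{\log t}.
\end{equation}
They depend only on the subsystem $I$.

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:pairs}]
We first show, by induction on the size of $I$, that
\begin{equation}\label{eq:ind}
w_t^I(\x)\approx\prod_{I'\subset I}\Big(1\wedge\frac{D_{I'}(\x)}{t^{1/\alpha}}\Big)^{\beta_{I'}},\qquad t>0.
\end{equation}
This is trivial for singletons. Let $I$ be a cluster and $r=D_I(\x)$. Project the points of $I$ on the line through two points at distance $r$, and take the largest gap. This splits $I$ into two nonempty sets $I_1$ and $I_2$ at distance at least $r/|I|$.

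If $t\le r^\alpha$, then $w_t^I\approx w_t^{I_1}w_t^{I_2}$ by Lemma \ref{lem:many}(c). Every cluster $I'$ that meets both $I_1$ and $I_2$ contributes to \eqref{eq:ind} a factor comparable with $1$. So \eqref{eq:ind} follows from the induction hypothesis. If $t>r^\alpha$, then this case, Lemma \ref{lem:power} and \eqref{eq:gamma} give
\[
w_t^I(\x)\approx\Big(\frac r{t^{1/\alpha}}\Big)^{\gamma_I}\prod_{I'\subset I}\Big(\frac{D_{I'}(\x)}r\Big)^{\beta_{I'}}=\prod_{I'\subset I}\Big(\frac{D_{I'}(\x)}{t^{1/\alpha}}\Big)^{\beta_{I'}}.
\]
This proves \eqref{eq:ind}.

We return to the whole system. If $M\le1$, let $\varepsilon=1$. Otherwise choose $\varepsilon\le1$ so that $(N+M)\varepsilon T^{1/\alpha}$ is smaller than the distance between any two centres. Join $i$ and $j$ by an edge if $|x_i-x_j|<\varepsilon t^{1/\alpha}$. Each component of this graph contains at most one centre. A cluster that meets two components contributes to $h_t(\x)$ a factor comparable with $1$. By Lemma \ref{lem:many}(c) and \eqref{eq:ind},
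\begin{equation}\label{eq:wh}
w_t(\x)\approx h_t(\x),\qquad \x\in\Omega,\quad 0<t\le T.
\end{equation}
Now \eqref{eq:main} follows from Lemma \ref{lem:many}(b).

For $I=\{i,k\}$ with $k>N$, we integrate \eqref{eq:one} in $y$ and find $\beta_I=-\delta(\kappa_{ik})$. For two moving particles, $X^i_s-X^j_s$ is a stable process run at twice the speed. This time change halves the coupling, so $\beta_{\{i,j\}}=-\delta(\kappa_{ij}/2)$.
\end{proof}

Exponents of larger clusters are really present.

\begin{proposition}\label{prop:higher}
If a cluster $I$ contains $n$ moving particles, then $\gamma_I\le n\alpha$. Consequently, if $\kappa_{ij}=-b<0$ for all $i,j\le N$ and $N>1+2\alpha/\beta_{\{1,2\}}$, then $\beta_I<0$ for some $I$ with at least three elements.
\end{proposition}

\begin{proof}
We apply the comparison $Z_1\approx\int_0^1Z_s\,ds$ to each particle, as in the proof of Lemma \ref{lem:many}. This gives
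\[
w_1^I(\x)\approx\int_{[0,1]^n}\E_\x\exp\Big(\int_0^1q^\tau(s,\mathbf X_s)\,ds\Big)d\tau .
\]
Here $q^\tau$ is the potential of the subsystem, in which the terms involving particle $j$ are switched off after time $\tau_j$. Let all distances within $I$ lie between $3r$ and $Cr$, where $r\le1$. With probability at least $c$, no particle moves farther than $r$ up to time $r^\alpha$. On this event the exponent is bounded for $\tau\in[0,r^\alpha]^n$. Hence $r^{\gamma_I}\approx w_1^I(\x)\ge cr^{n\alpha}$, and we let $r\to0$.

For the second claim take $I=\{1,\dots,N\}$. The pairs contribute $\binom N2\beta_{\{1,2\}}>N\alpha$ to the sum in \eqref{eq:gamma}, so some other term is negative.
\end{proof}

\subsection{Continuity of $\tp(t,\x,\y)$ and eigenfunctions}
We integrate Lemma \ref{lem:many}(b) in $\y$, and we also insert it in $\tp(2t,\x,\x)=\int\tp(t,\x,\z)^2\,d\z$. For $t\le T$ and $\x\in\Omega$ this gives
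\begin{equation}\label{eq:means}
\int\Phi_t(\x-\z)w_t(\z)\,d\z\approx1,\qquad\int\Phi_t(\x-\z)^2w_t(\z)^2\,d\z\approx t^{-Nd/\alpha}.
\end{equation}
The next lemma is proved by Doeblin's contraction argument.

\begin{lemma}\label{lem:holder}
There is $\eta>0$ such that, for $t\le T$ and $\x,\x',\y\in\Omega$ with $|\x-\x'|\le t^{1/\alpha}$,
\[
\Big|\frac{\tp(t,\x,\y)}{w_t(\x)}-\frac{\tp(t,\x',\y)}{w_t(\x')}\Big|\le C\Big(\frac{|\x-\x'|}{t^{1/\alpha}}\Big)^\eta w_t(\y)\,\Phi_t(\x-\y).
\]
\end{lemma}

\begin{proof}
Let $\x\ne\x'$ and $R_s(\y)=\tp(s,\x,\y)/\tp(s,\x',\y)$. For $|\x-\x'|^\alpha\le s\le t$, Lemma \ref{lem:many}(b) gives $\sup R_s\le C\inf R_s$. For $2s\le t$, the Chapman--Kolmogorov equation reads
\[
R_{2s}(\y)=\int R_s(\z)\pi_\y(\z)\,d\z,\qquad\pi_\y(\z)=\frac{\tp(s,\x',\z)\,\tp(s,\z,\y)}{\tp(2s,\x',\y)},
\]
and $\pi_\y$ is a probability density. If $|\z-\x'|\le s^{1/\alpha}$, then $\Phi_s(\z-\y)\approx\Phi_{2s}(\x'-\y)$. Hence $\pi_\y(\z)\ge cs^{-Nd/\alpha}w_s(\z)^2$ on this ball, for every $\y$. By \eqref{eq:wh}, $w_s\approx1$ on a fixed proportion of the ball. So all the measures $\pi_\y$ dominate one measure of mass $c_0\in(0,1)$, where $c_0$ is a constant. Therefore
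\[
\sup R_{2s}-\inf R_{2s}\le(1-c_0)(\sup R_s-\inf R_s),\qquad\inf R_{2s}\ge\inf R_s .
\]
We iterate, starting from the time $s=2^{-n}t$ that lies in $[|\x-\x'|^\alpha,2|\x-\x'|^\alpha)$. This gives
\[
\sup R_t/\inf R_t\le1+C\big(|\x-\x'|/t^{1/\alpha}\big)^\eta.
\]
The two functions of $\y$ in the statement are probability densities. Their ratio is a constant multiple of $R_t$, and $1$ lies between its infimum and its supremum. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
We have $w=w_1\approx h_1$ by \eqref{eq:wh}. Since $\psi=e^E\tP_1\psi$, we have $\psi=wg$ almost everywhere, where
\[
g(\x)=e^E\int\frac{\tp(1,\x,\y)}{w_1(\x)}\,\psi(\y)\,d\y,\qquad \x\in\Omega.
\]
Both bounds for $g$ on $\Omega$ follow from Lemmas \ref{lem:many}(b) and \ref{lem:holder}, the Cauchy--Schwarz inequality and \eqref{eq:means}. As $\Omega$ is dense, $g$ extends to $\R^{Nd}$. If $\psi\ge0$ and $\psi\ne0$, then
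\[
g(\x)\approx e^E\int\Phi_1(\x-\y)w_1(\y)\psi(\y)\,d\y,
\]
which is bounded away from $0$ on bounded sets.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
It remains to prove the joint continuity. We first check that $w_s\to1$ as $s\to0$, uniformly on each compact set $F\subset\Omega$. Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $F$. The operator \eqref{eq:op} maps $\chi$ to a bounded function $f$. Dynkin's formula for the truncated potentials gives, in the limit,
\[
|\tP_s\chi-\chi|\le\|f\|_\infty\int_0^sw_r\,dr.
\]
This is $O(s)$ on $F$, by \eqref{eq:wh}. By \eqref{eq:means}, the means of $w_s$ over balls of radius $s^{1/\alpha}$ are uniformly bounded. So there is $\epsilon>0$ such that, on $F$ and for small $s$,
\[
\tP_s(1-\chi)\le C\int_{|\z|>\epsilon}\Phi_s(\z)\,d\z=O(s).
\]
Adding the two estimates, we get $w_s=1+O(s)$ on $F$.

For $s<t$ we have $w_t=\tP_sw_{t-s}$, so $w_t/w_s$ is continuous on $\Omega$ by Lemma \ref{lem:holder}. Letting $s\to0$, we see that $w_t$ is continuous. By Lemma \ref{lem:holder} and \eqref{eq:means}, the map $\x\mapsto\tp(s,\x,\cdot)$ is then continuous from $\Omega$ to $L^2$. The joint continuity follows from
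\[
\tp(t,\x,\y)=\big\langle\tp(s,\x,\cdot),\,e^{-(t-2s)H}\tp(s,\y,\cdot)\big\rangle,\qquad t>2s.\qedhere
\]
\end{proof}

\subsection{Blowup}\label{sec:blow}
For particles that do not attract each other, condition \eqref{eq:ass} is necessary. The argument is that of the one-particle case \cite{BGJP,JM}.

\begin{proposition}\label{prop:blow}
Suppose that $\kappa_{ij}\le0$ for all $i,j\le N$, and that $\kappa_{ik}>\kappa^*$ for some $i\le N<k$. Then $\tp\equiv\infty$ on $(0,\infty)\times\Omega\times\Omega$.
\end{proposition}

\begin{proof}
Replace every coupling by its minimum with $\kappa^*$. The new system satisfies \eqref{eq:ass}; let $\tp^*$ be its kernel. By \eqref{eq:FK} and the inequality $e^a\ge a$,
\[
\tp(t,\x,\y)\ge(\kappa_{ik}-\kappa^*)\int_{t/3}^{2t/3}\int\tp^*(s,\x,\z)\,|z_i-x_k|^{-\alpha}\,\tp^*(t-s,\z,\y)\,d\z\,ds .
\]
Consider a bounded region in which $z_i$ ranges over a small ball around $x_k$ and all other distances are bounded below. There, by \eqref{eq:main} and \eqref{eq:pairs}, the integrand is at least $c|z_i-x_k|^{-d}$. So the integral diverges.
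\end{proof}

When the particles attract each other, $H$ may be bounded below although \eqref{eq:ass} fails. This is not enough for Theorem \ref{thm:main}, because one particle can jump onto a distant group of others.

\begin{proposition}\label{prop:counter}
Let $m=0$ and $M=0$. Let $\kappa_{1j}=\kappa\in(0,\kappa^*]$ for $j\ge2$, and let all other couplings vanish. Then $H\ge0$. If $(N-1)\delta(\kappa/2)>d+\alpha$, then $w_1$ is unbounded near every point with $x_2=\dots=x_N\ne x_1$.
\end{proposition}

\begin{proof}
Hardy's inequality in the variables $x_2,\dots,x_N$ gives $H\ge0$. Since $q\ge0$, formula \eqref{eq:FK} defines $w_1$ on all of $\R^{Nd}$, and $w_1$ is lower semicontinuous by Fatou's lemma. So it suffices to show that $w_1(\x)=\infty$ for $\x=(x_1,a,\dots,a)$ with $a\ne x_1$.

Let $s$ be small, and discard the potential on $[0,s]$. Given the path $X^1$, the other particles contribute independent factors with a common distribution. By Jensen's inequality and the estimate of $w^{\{1,2\}}$,
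\begin{align*}
w_1(\x)&\ge\int_{B(a,s^{1/\alpha})}p_s(x_1-z_1)\Big(\int p_s(a-z_2)\,w^{\{1,2\}}_{1-s}(z_1,z_2)\,dz_2\Big)^{N-1}dz_1\\
&\ge c\,s^{1+d/\alpha}\,s^{-(N-1)\delta(\kappa/2)/\alpha}.
\end{align*}
The right-hand side tends to infinity as $s\to0$.
\end{proof}

Near such a point the potential is smooth, and every cluster of small diameter is free. Exponents determined by the subsystems would therefore give a bounded weight. Thus \eqref{eq:ass} cannot be replaced in Theorem \ref{thm:main} by the semiboundedness of $H$.

\end{document}
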